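\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\caB}{\mathcal B}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frp}{\mathfrak p}
\newcommand{\fru}{\mathfrak u}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bu}{{\bullet}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\begin{document}
\title[smooth orbit closures]{The smooth and rationally smooth closures of orbits of a symmetric subgroup in the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

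\begin{abstract}
We list the orbits of a symmetric subgroup $K$ on the flag variety whose closures are smooth or rationally smooth, for every real form of equal rank and for $\SO(p,q)$ with $p,q$ odd, and we determine how the answer depends on isogeny. For simply laced groups of equal rank, including those of type E, only supports of derived functor modules occur. Combining this with known results for complex groups and in type A, we prove that for every symmetric pair with $K$ connected, both properties are decided by root system patterns of rank at most four.
\end{abstract}
\maketitle

Let $G$ be a connected complex reductive group with an involution $\theta$, let $K$ be the identity component of $G^\theta$, and let $G_\R$ be the corresponding real form. There are finitely many $K$ orbits on the flag variety $\caB$, and the singularities of their closures govern the irreducible characters of $G_\R$ \cite{LV}. The first question to ask is which closures are smooth, or rationally smooth.

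When $G_\R$ is complex this is a question about Schubert varieties. It was answered by pattern avoidance in type A by Lakshmibai and Sandhya \cite{LS}, and in all types by Billey and Postnikov \cite{BP}. Other real forms have been treated one classical family at a time: $\U(p,q)$ in \cite{M1}, $\Sp(p,q)$ and $\SO^*(2n)$ in \cite{MT}, $\SL(n,\mathbb H)$ in \cite{M2} (using \cite{H}), and $\GL(n,\R)$ in \cite{M3}. McGovern and Trapa \cite[Example 5.1]{MT} observed that $\Sp(2n,\R)$ and $\SO(p,q)$ are harder, and that for them isogeny matters. The survey \cite{M4} carries the type-by-type study of classical groups further, and we claim no priority where our classical lists overlap with it. Our purpose is to give a geometric classification that includes the exceptional groups of equal rank, and one pattern theorem for all symmetric pairs.

Let $P=LU$ be a $\theta$-stable parabolic subgroup and $X_L$ an orbit closure for $K\cap L$ on the flag variety of $L$. Then $K\cdot X_L\simeq K\times_{K\cap P}X_L$ is an orbit closure in $\caB$ with the same singularities; we say it is \emph{induced} from $X_L$. Closures induced from the whole flag variety of $L$ will be called \emph{standard}. They are the supports of derived functor modules. A closure not induced from any $L\ne G$ is \emph{primitive}. Every closure is induced from a primitive one, which is a product over the simple factors of $L_\R$.

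\begin{thmA}
Suppose $G_\R$ is simple, and either has equal rank or is $\SO(p,q)$ with $p,q$ odd. Apart from $\caB$, the primitive rationally smooth orbit closures are exactly the following varieties, defined in Sections 3--5.
\begin{center}\upshape
\begin{tabular}{l|l|l}
$G_\R$&smooth&singular\\\hline
$\Sp(2n,\R)$&$Q$, $E_{a,b}$&$C_{a,b}$\\
$\SO(p,q)$, $p+q$ odd&$M_m^\epsilon$&$R_m(\ell)$\\
$\SO(p,q)$, $p$ and $q$ odd&$M_m^\epsilon$, $N_k'$, $N_k''$&$D$\\
split $F_4$&three varieties&one variety\\
split $G_2$&one variety&one variety\\
all other forms of equal rank&none&none
\end{tabular}
\end{center}
\end{thmA}

The effect of isogeny is determined at the ends of Sections 2--5.

To define patterns, let $X=\overline{Kx}$. Choose a $\theta$-stable maximal torus $H$ fixing $x$, and let $T_x$ be the identity component of $H^\theta$. For a subtorus $S\subset T_x$ of codimension $c$, the closure of $Z_K(S)x$ in the flag variety $Z_G(S)x$ is a \emph{pattern of $X$ of rank $c$}. Combinatorially, one restricts the positive system, the involution and the grading of the imaginary roots to the roots trivial on $S$. For complex groups this is the pattern map of \cite{BP,BB}.

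\begin{thmB}
For any $G$ and $\theta$, a $K$ orbit closure is smooth (resp.~rationally smooth) if and only if all its patterns of rank at most four are.
\end{thmB}

The bound is sharp, already for Schubert varieties of type $D_4$ \cite{BP}. For complex groups, for $\SL(n,\mathbb H)$, and for the $\mathrm O(n,\C)$ orbits that are connected, we deduce Theorem B from \cite{BP,M2,M3}. For the two outer forms of $E_6$ it is automatic because $K$ has rank four, and we give no list for these two groups.

Our tool is the graph of torus-stable curves, as in work of Carrell and Peterson, Springer \cite{S} and Brion \cite{Br}. We follow how the set of curves through a fixed point changes along an edge, in the spirit of Peterson translation \cite{CK}. The changes allowed in rank two are few enough to determine the variety.

\section{preliminaries}

Write $\frg=\frk\oplus\frp$, fix a maximal torus $T$ of $K$, and let $\Sigma$ be the root system of nonzero weights of $T$ in $\frg$. The chambers of $\Sigma$ correspond to the $T$-fixed points of the closed orbits. Those lying in an orbit closure $X$ are its \emph{vertices}. Let $d(X)$ be the codimension in $X$ of a closed orbit. In this section we exclude factors $\SL(2m+1,\R)$. Then the nonzero weights of $\frp$ have multiplicity one, and no two are positively proportional. In equal rank they are the noncompact roots.

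We use three facts from \cite[\S1 and Appendix]{Br}. A connected rationally smooth variety is irreducible. The fixed locus of a torus in a rationally smooth variety is rationally smooth. If a rationally smooth attractive fixed point lies on finitely many torus-stable curves, their number is the dimension.

Let $y$ be a $\theta$-stable parabolic normalized by $T$, with opposite nilradical $\fru^-$, and let $Y$ be an orbit closure through $y$ in the corresponding partial flag variety. Define the \emph{slice}
\[
Y_y=\{\xi\in\fru^-\cap\frp\mid\exp(\xi)y\in Y\}.
\]
The open set $Y\cap U^-y$ is isomorphic to $(U^-)^\theta\times Y_y$. So $Y_y$ is irreducible, determines $Y$, and has the singularities of $Y$ near $y$. The weight lines contained in $Y_y$ are its \emph{axes}.

For a vertex $b$ of $X$, let $\Psi=\Psi(b)$ consist of the weights of the axes of $X_b$ and their negatives, and let $\Psi^+$ be those positive for $b$. Call $\Psi$ \emph{convex} if the cone spanned by $\Psi^+$ contains no other nonzero weight of $\frp$.

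\begin{lemma}\label{l:slice}
\begin{enumerate}
\item[(a)] The projection of $Y_y$ to the sum of its axes is finite. Moreover $Y_y$ lies in the sum of the weight lines whose weights are in the cone spanned by those of the axes.
\item[(b)] If $X$ is rationally smooth, then $|\Psi^+(b)|=d(X)$. If also $\Psi(b)$ is convex, then $b$ and $\Psi(b)$ determine $X$.
\item[(c)] For any vertex $b$, $X$ is primitive if and only if every simple root for $b$ occurs in some element of $\Psi(b)$.
\item[(d)] Let $Y$ be the image of $X$. An axis of $Y_y$ whose weight is an imaginary root lifts to a $T$-stable curve in $X$ of the same weight, through a $T$-fixed point over $y$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
(a) The weights lie in an open half-space. So a closed $T$-stable subvariety of positive dimension contains a $T$-stable curve, which must be a weight line. Hence the zero fiber of the projection is a point, and the graded Nakayama lemma gives finiteness. A coordinate that is nonzero on $Y_y$ satisfies a homogeneous integral equation with nonzero constant term, which gives the second assertion.

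(b) The count is Brion's. In the convex case, (a) shows that $X_b$ is the sum of its axes.

(c) Let $P$ be a $\theta$-stable parabolic containing $b$. By (a), $\Psi(b)$ consists of roots of its Levi factor exactly when $X_b$ lies in that factor, that is, when $X$ lies over the closed orbit of $P$.

(d) Let $S$ be the connected kernel of the root. Then $X^S$ is a finite union of points and projective lines, and it maps onto $Y^S$ by Borel's fixed point theorem. \qed

\medskip
Now let $X$ be rationally smooth. A \emph{flat} $\Delta$ is the intersection of $\Sigma$ with a subspace; angle brackets denote the flat spanned by given roots. If $S\subset T$ is the connected kernel of $\Delta$, the component $X_\Delta$ of $X^S$ through $b$ is a rationally smooth orbit closure for $Z_G(S)$, and its set at $b$ is $\Psi\cap\Delta$. We call $\Delta$ \emph{full} if $X_\Delta$ is the whole flag variety of $Z_G(S)$.

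If $\alpha\in\Psi(b)$ is imaginary, then $X_{\langle\alpha\rangle}$ is a line joining $b$ to the vertex $s_\alpha b$. Passing to $s_\alpha b$ is the \emph{move along $\alpha$}. Its effect on $\Psi$ can be computed in the flats of rank two containing $\alpha$. If such a flat has at most two pairs of weights of $\frp$, nothing changes in it, by Lemma \ref{l:slice}(b). Note also that $\Psi(wb)=w\Psi(b)$ for $w$ in the Weyl group $W_K$ of $K$.

The following rules are read off from the lists of orbits in rank two (see \cite{MO}).

\smallskip
(R1) In a flat of type $\SU(2,1)$, $\SO(4,1)$, $\SO(5,1)$ or $\SL(3,\C)$, the axis of a nonsimple root meets the open orbit. So if such a root is in $\Psi$, the flat is full.

\smallskip
(R2) In a flat of type $\Sp(4,\R)$, let $h$ be the highest root, $l$ the long simple root, and $\sigma$ the positive noncompact short root. Of the eleven closures, eight are standard. The others are the smooth \emph{quadric} $Q$ and the two singular \emph{cones} $C_{1,0}$, $C_{0,1}$ of Lemma \ref{l:sp}.
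\begin{center}
\begin{tabular}{l|l}
$X_\Delta$&$\Psi^+\cap\Delta$\\\hline
standard&$\emptyset$; $\{l\}$; $\{\sigma\}$ with $\sigma$ simple; or $\{h,\sigma,l\}$\\
quadric&$\{\sigma,l\}$\\
cone, at its \emph{apex}&$\{h,l\}$, with $\sigma$ not simple\\
cone, at its other two vertices&$\{\sigma,l\}$ or $\{\sigma,h\}$, with $\sigma$ simple
\end{tabular}
\end{center}
Only two kinds of move change $\Psi\cap\Delta$. In the quadric, the move along $\sigma$ replaces one pair of long roots by the other. In a cone, a move along a long root trades the other long root for $\sigma$, or the reverse.

We say $X$ \emph{has a cone} if some $X_\Delta$ is a cone. Then $X$ is singular.

\begin{lemma}\label{l:unique}
Suppose $G_\R$ has equal rank and no factor $G_2$. Two rationally smooth orbit closures without cones that have the same set $\Psi(b)$ at a common vertex are equal.
\end{lemma}

\noindent{\bf Proof.}
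Call them $X$ and $X'$. In the absence of cones, a move along a long root preserves $\Psi$. A move along a short root $\alpha$ preserves the short roots of $\Psi$ and applies $s_\alpha$ to the long ones. The $T$-stable curves connect the $T$-fixed points of each variety, so $X$ and $X'$ have the same vertices and the same sets $\Psi$.

Write $X=\overline{Kx}$ with $T_x\subset T$. All roots of $H$ in $Z_G(T_x)$ are real, so the flag variety $Z_G(T_x)x$ lies in $X$. At one of its vertices the corresponding flat is full for $X$, hence for $X'$ by Lemma \ref{l:slice}(b). Thus $x\in X'$, and by symmetry $X=X'$. \qed

\section{simply laced groups}

The next lemma will be used in all types except $G_2$.

\begin{lemma}\label{l:key}
Let $X$ be rationally smooth and $\Sigma$ irreducible, not of type $G_2$. Let $\Phi_0$ be the system of all roots of one length, and assume they are imaginary. Assume that no move along a root of $\Phi_0$ changes $\Psi_0=\Psi\cap\Phi_0$. Then at a vertex $b$, the subsystem $\Phi'$ generated by $\Psi_0$ is generated by simple roots of $\Phi_0$, and $\Psi_0$ is its set of noncompact roots. Every $wb$ with $w\in W(\Phi')$ is reached by moves along $\Psi_0$.
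\end{lemma}

\noindent{\bf Proof.}
The reflections in $\Psi_0$ generate $W'=W(\Phi')$, which gives the last assertion.

Let $\gamma\in\Phi_0\setminus\Phi'$ and $\alpha\in\Psi_0$. Then $\gamma$ and $s_\alpha\gamma$ have the same sign at every $wb$. Otherwise $\pm\alpha$ would be nonsimple in the flat $\langle\alpha,\gamma\rangle$, of type $A_2$, and (R1) would give $\gamma\in\Phi'$. So $\Phi_0^+\setminus\Phi'$ is stable under $W'$. The $W'$-average of a point in the chamber of $b$ is positive on this set and zero on $\Phi'$. Hence $\Phi'$ is generated by simple roots.

Let $\Psi_c$ be the set of roots in $\Phi_0$ that are sums of two elements of $\Psi_0$. Such a root $\beta$ is compact, so $s_\beta\in W'\cap W_K$, and therefore
\[
s_\beta\Psi_0=\Psi(s_\beta b)\cap\Phi_0=\Psi_0 .
\]
If $\alpha\in\Psi_0$ is not orthogonal to $\beta$, then $s_\alpha\beta=\pm s_\beta\alpha\in\Psi_0$. Thus $\Psi_0\cup\Psi_c$ is stable under $W'$, and equals $\Phi'$. \qed

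\begin{theorem}\label{t:ade}
Let $G_\R$ be simple of equal rank, and either simply laced or one of $\Sp(p,q)$, $\SO(2n,1)$, $F_{4(-20)}$. Then every rationally smooth orbit closure is standard, and in particular smooth.
\end{theorem}

\noindent{\bf Proof.}
In these groups all noncompact roots have the same length; let $\Phi_0$ be the roots of that length. No flat has type $\Sp(4,\R)$, so moves preserve $\Psi$ and Lemma \ref{l:key} applies.

The sign argument in its proof applies to any root $\gamma$ outside the span of $\Psi$, since a flat $\langle\alpha,\gamma\rangle$ in which $\pm\alpha$ is nonsimple has type $\SU(2,1)$ or $\SO(4,1)$. So the flat spanned by $\Psi$ belongs to the Levi factor $L$ of a parabolic containing $b$, and $\Psi$ is its set of noncompact roots. By Lemma \ref{l:slice}, $X$ is induced from the whole flag variety of $L$. \qed

\medskip
This recovers the geometric classifications of \cite{M1,MT}.

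We turn to isogeny. Any symmetric subgroup with Lie algebra $\frk$ acts on $\caB$ through a subgroup of $K_\ad=(\mathrm{Ad}\,G)^\theta$, and its orbit closures are unions of translates of a $K$ orbit closure $X$. Such a union is (rationally) smooth exactly when $X$ is and the distinct translates are disjoint. The translates of a standard closure are preimages of closed orbits in one partial flag variety, so they are equal or disjoint. Thus \emph{for the groups of Theorem \ref{t:ade} the answer is independent of isogeny.}

\section{$\Sp(2n,\R)$}

Let $(V,\omega)$ be symplectic of dimension $2n\ge4$, with $\theta$ acting by $\pm1$ on Lagrangians $V_\pm$. Points of $\caB$ are isotropic flags $F_1\subset\dots\subset F_n$. Define subvarieties by the following conditions.
\begin{itemize}
\item $Q$: $\omega(v,\theta v)=0$ for $v\in F_1$.
\item $E_{a,b}$, for $a+b=n$ and $a,b\ge1$: $F_{n-1}$ lies in a $\theta$-stable Lagrangian $F'$ with $\dim F'\cap V_+=a$.
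\item $C_{a,b}$, for $a+b=n-1$ and $a,b\ge0$: $\dim F_n\cap V_+\ge a$ and $\dim F_n\cap V_-\ge b$.
\end{itemize}
For $n=2$ we have $Q=E_{1,1}$.

\begin{lemma}\label{l:sp}
$Q$ and $E_{a,b}$ are smooth. $C_{a,b}$ is rationally smooth and singular.
\end{lemma}

\noindent{\bf Proof.}
$Q$ is the preimage of a smooth quadric. For $E_{a,b}$, the pairs consisting of a flag and a suitable $F'$ form a smooth variety. At least one of the projections $F_{n-1}\to F'\cap V_\pm$ is onto, and where it is, $F'$ is the sum of its image and the annihilator of that image in $V_\mp$. So forgetting $F'$ is an isomorphism.

At a $\theta$-stable point $A\oplus B$ of the Lagrangian Grassmannian, the ambient slice is $S^2A^*\oplus S^2B^*$. The image of $C_{a,b}$ meets it in the forms of rank at most one in one summand. This is $\C^{a+1}/{\pm1}$ or $\C^{b+1}/{\pm1}$, and both occur. \qed

\medskip
A vertex is spanned by weight vectors with weights $f_1,\dots,f_n$. Give position $i$ the sign of the summand $V_\pm$ containing its vector. For $i<j$, the root $f_i+f_j$ is noncompact if the signs agree, and $f_i-f_j$ is noncompact if they differ. We draw $\Psi$ as a graph, with an \emph{edge} $ij$ for this root and a \emph{loop} at $i$ for $2f_i$.

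For $Q$ only the loop at $1$ is missing. For $E_{a,b}$ at a vertex with $F_n=F'$, the edges join all pairs of opposite signs, and the one loop is at $n$. For $C_{a,b}$ the edges are the same, and the loops are at all positions of one sign. In particular these varieties are primitive.

\begin{theorem}\label{t:sp}
The primitive rationally smooth orbit closures for $\Sp(2n,\R)$ are $\caB$, $Q$, $E_{a,b}$ and $C_{a,b}$.
\end{theorem}

\noindent{\bf Proof.}
Let $X$ be one. For $i<j$, (R2) says that an edge $ij$ between equal signs forces a loop at $j$. A loop at $i$ forces a loop at $j$ if the signs agree, and the edge $ij$ if they differ. If there are no cones it forces both.

Lemma \ref{l:key} applies to the short roots. So each component of the graph is an interval of positions, of one of two kinds:
\begin{itemize}
\item complete, with at least three positions, the last being $n$;
\item complete bipartite, with two positions less than $n$ joined exactly when their signs differ.
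\end{itemize}
The first component $[1,k]$ contains a loop. Indeed, the $k$th simple root occurs in some element of $\Psi$, which must be a loop or an edge between equal signs in $[1,k]$.

Next consider a triangle. Moves along its edges generate $W(D_3)$, so they can make its three signs equal. Its last two positions then have loops. By convexity, the closure for this flat of rank three is $Q$ or the whole flag variety. Hence at every vertex the last two positions of a triangle have loops, and \emph{no edge of a triangle lies in a cone}.

\smallskip
\emph{Suppose $X$ has no cone.} Then the loops form an interval $[m,n]$ and the graph is connected. If $m=1$, then $X=\caB$. Let $m\ge2$. If the graph has a triangle, it is complete and $m=2$, so $X=Q$ by Lemma \ref{l:unique}.

Otherwise the graph is bipartite. The move along $2f_m$ changes the sign at $m$ and keeps the graph, so comparing positions $1$ and $m$ gives $m=n$. After making this move if necessary, the edges join exactly the opposite signs. By Lemma \ref{l:unique}, $X$ is some $E_{a,b}$.

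\smallskip
\emph{Suppose $X$ has a cone.} Choose $b$ with an apex in positions $i<j$. These have loops, no edge, and equal signs, say $+$. For $t\in\{i,j\}$, let $b_t$ result from the move along $2f_t$. It changes the sign at $t$, and trades a loop at $k$ for the edge $tk$, or the reverse, whenever the flat $(t,k)$ is a cone. At $b_i$ and $b_j$ the edge $ij$ lies in a cone, hence in no triangle. Let $k\ne i,j$.

If $k$ has a loop at $b$, it is joined to $i$ at $b_i$, so it is not joined to $j$. Symmetrically it is not joined to $i$ at $b$. So $(i,k)$ and $(j,k)$ are apexes.

If $k$ has no loop, each flat $(t,k)$ is of one of three sorts: it has no edge and $k<t$; it is a quadric and $k<t$; or it is a cone with an edge and $k$ has sign $-$. Write $\{t,t'\}=\{i,j\}$.

Suppose $(t,k)$ is a quadric. Looking at $b_t$ shows that $k$ is not joined to $t'$, so $k<i$. If $t=j$, then $i$ lies in the component of the edge $kj$ but is joined to neither end, which is impossible. If $t=i$, then $ki$ joins equal signs at $b$ or at $b_i$. Its component there is complete and contains $j$, again a contradiction.

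Suppose $(t,k)$ is a cone and $(t',k)$ has no edge. At $b_t$, position $k<t'$ has a loop, has the sign opposite to $t'$, and is not joined to $t'$. This contradicts (R2).

Thus the two members of any apex have the same neighbors, joined to them through cones. Let $I$ be the set of loops at $b$ and $J$ their set of neighbors. Any two members of $I$ form an apex. The members of $J$ have sign $-$, and there are no edges among them, since these would make triangles. At $b_i$ each member of $J$ forms an apex with $i$, so its neighbors lie in $I$.

So $I\cup J$ is a union of components, and all other positions precede it. Since the first component has a loop, there are no other positions. Hence $\Psi(b)$ is the graph of $C=C_{|I|-1,|J|}$.

Moves along edges now preserve $\Psi$. With $W_K$ they reach all vertices over the Lagrangian $y=A\oplus B$ of $b$. By Lemma \ref{l:slice}(a),(d), the slice at $y$ of the image of $X$ has dimension at most $|I|$. It contains the $\GL(A)$ orbit of an axis, so it is the cone of forms of rank at most one in $S^2A^*$. Thus $X\subset C$, and the dimensions agree. \qed

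\medskip
For isogeny, let $X$ be rationally smooth, induced from a primitive closure for $\prod\U(a_i,b_i)\times\Sp(2m,\R)$ with last factor $X'$. The nonidentity component of $K_\ad$ interchanges $V_+$ and $V_-$. If some $a_i\ne b_i$, then $X$ and its translate lie over different closed orbits. Otherwise they differ only by exchanging $a$ and $b$ in $X'$. For $a\ne b$, the two varieties share a vertex exactly when $|a-b|=1$. So \emph{$K_\ad X$ has the same singularities as $X$, unless all $a_i=b_i$ and $X'$ is $E_{a,b}$ or $C_{a,b}$ with $|a-b|=1$; in that case it is not rationally smooth.}

\section{$\SO(p,q)$}

Let $V=V_+\oplus V_-$ be an orthogonal sum of dimensions $p,q$. By Theorem \ref{t:ade} we may assume $q$ is odd. We speak of type B if $p$ is even and type D if $p$ is odd. In both cases $\Sigma$ has type $B_r$, where $r$ is the rank of $K$, and points of $\caB$ are isotropic flags $F_1\subset\dots\subset F_r$. In type D, let $F'$ and $F''$ be the maximal isotropic subspaces of the two families containing $F_r$. Define the following varieties.
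\begin{itemize}
\item $M^\epsilon_m$, for $\dim V_\epsilon=2s+1\ge3$ and $s<m\le r$: $\dim F_m\cap V_\epsilon=s$.
\item $R_m(\ell)$, for $p=2$, $1\le m<r$ and $\ell\subset V_+$ an isotropic line: $F_m\perp\ell$.
\item $N'_k$, in type D with $p,q\ge3$ and $0\le k<r$: $F'$ contains maximal isotropic subspaces $A\subset V_+$ and $B\subset V_-$, and $F_k\subset A\oplus B$. Using $F''$ instead defines $N''_k$.
\item $D$, in type D with $p,q\ge3$: the projections of $F_1$ to $V_\pm$ are isotropic.
\end{itemize}

\begin{lemma}\label{l:so}
$M^\epsilon_m$, $N'_k$ and $N''_k$ are smooth. $R_m(\ell)$ and $D$ are rationally smooth and singular.
\end{lemma}

\noindent{\bf Proof.}
The first three are towers of Grassmannian and flag bundles over the varieties of choices of $F_m\cap V_\epsilon$, or of $(A,B)$. The singularities of $R_m(\ell)$ are those of the variety of pairs $F_m\perp\ell$, hence of the quadric in $\mathbb P(F_m^\perp)$, which has odd rank. $D$ is the preimage of the join of the quadrics in $\mathbb P(V_\pm)$, whose transverse singularities are quadric cones of ranks $p$ and $q$. A quadric cone of odd rank is rationally smooth. \qed

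\medskip
Define $f_i$ and the signs at a vertex as before. The root $f_i\pm f_j$ is noncompact when the signs differ. The root $f_i$ is a weight of $\frp$ when the summand of the opposite sign has odd dimension; if $f_i\in\Psi$ we say there is a \emph{loop} at $i$. The sets $\Psi^+$ are as follows, where only weights of $\frp$ are meant.
\begin{center}
\begin{tabular}{l|l}
$M^\epsilon_m$&$f_i-f_j$ for $i<j\le m$, and $f_i$ for all $i$ of sign $-\epsilon$\\
$R_m(\ell)$, where $F_1=\ell$&$f_1-f_j$ for $j>1$, and $f_1+f_j$ for $j>m$\\
$N'_k$, $N''_k$&$f_i-f_j$ for $i<j$, and $f_i$ for $i>k$\\
$D$&all except $f_1$
\end{tabular}
\end{center}
In each case these curves lie in the variety and their number is $d(X)$. So the varieties are primitive.

$\SO(3,3)$ has thirteen orbits. Six closures are standard, and the others are $M_2^\pm$, $N'_0$, $N''_0$, $N'_1$, $N''_1$ and $D$. This gives one more rule.

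\smallskip
(R3) In a flat of type $\SO(3,3)$, $f_1\in\Psi$ forces $f_1-f_2\in\Psi$, and $f_1+f_2\in\Psi$ forces $f_1-f_2,f_2\in\Psi$. Moves along long roots preserve the long roots of $\Psi$ and the number of loops.

\begin{theorem}\label{t:so}
The primitive rationally smooth orbit closures for $\SO(p,q)$ are $\caB$ and the varieties of Lemma \ref{l:so}.
\end{theorem}

\noindent{\bf Proof.}
Let $X$ be one. By (R1), a loop forces loops at all later positions of the same sign.

\smallskip
\emph{Suppose $X$ has no cone}, as is automatic in type D. Lemma \ref{l:key} applies to the long roots, and $f_i+f_j\in\Psi$ forces $f_i-f_j\in\Psi$ at every vertex. So the positions fall into intervals, and the long roots in $\Psi^+$ are the noncompact $f_i-f_j$ inside an interval, possibly together with all noncompact $f_i+f_j$ inside the last interval. Moves reorder each interval arbitrarily.

Let $[1,m]$ be the first interval. As in Theorem \ref{t:sp}, primitivity gives it a loop. A loop is joined to all later positions of the opposite sign. So the positions after $m$ have loops, and have the same sign as every loop in $[1,m]$. If $m=1$, then $X=\caB$. Assume $m>1$, so that both signs occur in $[1,m]$.

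The set $\Psi$ for $M_m^{-\epsilon}$ is convex when the signs $\epsilon$ come first in $[1,m]$. To identify $X$ with $M_m^{-\epsilon}$, it therefore suffices to find that set at such a vertex.

In type B, long moves preserve $\Psi$. Moving a loop to position $1$ shows that every $+$ has a loop. So $X=\caB$ if the roots $f_i+f_j$ occur, and $X=M_m^-$ otherwise.

In type D there are three cases.

(i) \emph{The roots $f_i+f_j$ occur.} Then $m=r$. Make the first two signs differ. By (R3), $\Psi^+$ omits at most $f_1$. If it omits $f_1$, then $X$ is a divisor whose local equation has weight proportional to $f_1$. Since $K$ is semisimple, $X$ is the zero set of an invariant section of a line bundle, and the dominant weight of that bundle restricts on $T$ to a multiple of $f_1$. So $X$ is pulled back from the quadric in $\mathbb P(V)$, and $X=D$.

(ii) \emph{They do not occur, and at some vertex reached by moves, a loop $i$ of sign $\epsilon$ precedes a position $j$ without a loop.} Then $j$ has sign $-\epsilon$. We claim the loops are exactly the positions of sign $\epsilon$. If a position of sign $\epsilon$ has no loop, exchange it with $j$. If a position of sign $-\epsilon$ has a loop, exchange it with $i$. By (R3) the loops keep their positions, so in either event a loop precedes a position of the same sign without a loop, which is impossible.

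Now exchange a sign $-\epsilon$ with a later $\epsilon$ in $[1,m]$. If the loops kept their positions, the claim would fail at the new vertex. So they follow their signs. Repeating this puts the signs $\epsilon$ first, and $X=M_m^{-\epsilon}$.

(iii) \emph{They do not occur, and the loops are $k+1,\dots,r$ at every vertex reached by moves.} Position $m$ has a loop and can be given either sign, so $m=r$. Up to $W_K$, all vertices are then reached.

Consider the image $Y$ of $X$ in the variety of subspaces $F_r$. At a $T$-fixed point $y=A\oplus B$ we have $Y_y\subset A^*\oplus B^*\oplus(A^*\otimes B^*)$, with coordinates $(x,x',z)$. By Lemma \ref{l:slice}(a),(d), the projection to $(x,x')$ has finite fibers. So $z$ is fixed by the connected stabilizer of $(x,x')$ in $\GL(A)\times\GL(B)$, and $z\in\C\,x\otimes x'$. Hence either $z=x\otimes x'=0$ on $Y_y$, or $Y_y=\{z=c\,x\otimes x'\}$ for a constant $c$.

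The images of $N'_0$ and $N''_0$ have the second form, with distinct constants. No other constant can occur: in a flat $\SO(3,3)$ the equation defines an invariant divisor in the variety of isotropic planes, and there are only two. So we may assume $X\subset N'_0$.

Fix $F'=A\oplus B\oplus\C e$, with $e$ of weight zero. Its stabilizer in $K$ induces all maps $e\mapsto e+u$ with $u\in A\oplus B$. Take a flag of $X$ inside $F'$, and suppose $F_i$ is its first member not in $A\oplus B$. We may arrange $e\in F_i$, and then pass to a $T$-fixed limit, with basis $u_1,\dots,u_{i-1},e,u_i,\dots,u_r$. Replacing $e$ by $e+tu_r$ and letting $t\to\infty$ gives a vertex with a loop at $i$. So $i>k$. Thus $X\subset N'_k$, and the dimensions agree.

\smallskip
\emph{Suppose $X$ has a cone}, so that we are in type B. Let $a,a'$ denote weights of $V_+$ and $c$ a nonzero weight of $V_-$. A move along $a\pm c$ exchanges the positions of $\pm a$ and $\pm c$, and changes $\Psi$ only inside $\langle a,c\rangle$. At an apex $\langle a,c\rangle$, the weight $a$ precedes $c$ and has no loop. By (R1),
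\begin{equation}\label{e:dagger}
\text{if both $a\pm c$ are in $\Psi$ and $a$ precedes $a'$, then both $a'\pm c$ are in $\Psi$.}
\end{equation}

Let $\langle a,c\rangle$ be an apex. If $a'+c$ or $a'-c$ is in $\Psi$, then $a$ precedes $a'$, because the move along that root keeps the apex.

We claim that $a$ is the last $+$. If $a'$ were later, then $\langle a',c\rangle$ would be an apex or full, by \eqref{e:dagger}. The preceding remark excludes an apex. Move along $a-c$, which removes $a+c$ from $\Psi$, and then along $a'-c$. Now $a'$ precedes $a$, and \eqref{e:dagger} is violated. This proves the claim.

Choose a vertex and an apex for which the position $i$ of $a$ is least. Suppose $i>1$. No loop precedes $i$, and there is no root $f_k+f_l\in\Psi$ with $k<l<i$, since it would give an earlier loop or apex. So primitivity gives a root $f_k\pm f_l\in\Psi$ with $k<i\le l$. The move along it keeps the apex, and either brings $a$ forward or puts another $+$ after $a$. Both are impossible. So $i=1$ and $p=2$.

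By (R1), $\Psi$ is now the set for $R_m(F_1)$, where $m+1$ is least with $f_1+f_{m+1}\in\Psi$. After the move along this root, $\Psi^+$ consists of the positive noncompact roots in which the former $f_1$ has coefficient $-1$. This set is convex, so $X=R_m(F_1)$. \qed

\medskip
For isogeny, write a rationally smooth $X$ as induced from unitary factors $\U(a_i,b_i)$ and a primitive orthogonal factor $X'$. We may assume $X'$ is one of the varieties of Lemma \ref{l:so}. In type B, the nonidentity component of $K_\ad$ is represented in the last factor. It preserves $M^-_m$ and interchanges the two varieties $R_m(\ell)$, which meet.

In type D, $K_\ad$ is disconnected only if $p=q$. Its other component interchanges $V_\pm$, so as in Section 3 only the case where all $a_i=b_i$ matters. It preserves $D$, $N'_k$ and $N''_k$, and interchanges $M^\pm_m$, which meet only when $m$ is maximal. So \emph{$K_\ad X$ has the same singularities as $X$, unless $X'=R_m(\ell)$, or $p=q$, all $a_i=b_i$, and $X'=M^\pm_m$ with $m$ maximal; in these cases it is not rationally smooth.}

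\section{$F_4$ and $G_2$}

Let $G_\R$ be split of one of these types. A closed orbit is determined by which simple roots are compact (c) or noncompact (n) at its $T$-fixed points. For such a point $b$, let $\mathcal O$ be the $K$ orbit of the maximal parabolic containing $b$ and attached to node $k$. Let $Y$ be the set of maximal parabolics of type $l$ incident with a member of $\mathcal O$, and let $Z(b;k,l)$ be its preimage in $\caB$. This is an orbit closure; compare the constructions in \cite{BE}.

\begin{lemma}\label{l:inc}
At a $T$-fixed $y\in Y$, the axes of $Y_y$ are the lines of those noncompact roots of $\fru^-$ that belong to the Levi factor $L_q$ of some $T$-fixed $q\in\mathcal O$ incident with $y$. If there is only one such $q$, then $Y$ is smooth at $y$.
\end{lemma}

\noindent{\bf Proof.}
These lines lie in $L_qy\subset Y$. Conversely, let $S$ be the connected kernel of the weight of an axis. A general point of the axis is incident with some $q\in\mathcal O^S$, by Borel's theorem. The weight is noncompact, so $Z_K(S)=T$ and $q$ is $T$-fixed. Then the axis lies in $L_qy$. The last assertion follows from Lemma \ref{l:slice}(a). \qed

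\medskip
In $F_4$, let $\alpha_1,\alpha_2$ be long and $\alpha_3,\alpha_4$ short, and write roots by their coefficients. The long roots form a system $D_4$ with central simple root $\alpha_1$ and ends
\[
l_1=0100,\qquad l_2=0120,\qquad l_3=0122 .
\]
The short roots form one with center $\alpha_4$ and ends
\[
\sigma_1=0010,\qquad\sigma_2=0110,\qquad\sigma_3=1110 .
\]
The Weyl group of $\langle\alpha_1,\alpha_2\rangle$ permutes the $\sigma_i$ and fixes $\alpha_4$. Reflections in short roots preserve the compactness of long roots, and $\alpha_1,\alpha_2$ are never both compact.

\begin{theorem}\label{t:exc}
For split $F_4$, the primitive rationally smooth orbit closures other than $\caB$ are the smooth varieties
\[
Z(\mathrm{cnnc};2,3),\qquad Z(\mathrm{nccn};1,2),\qquad Z(\mathrm{nccn};1,3)
\]
and the singular variety $Z(\mathrm{nncc};3,2)$. For split $G_2$ they are $Z(\mathrm{nn};1,2)$ and $Z(\mathrm{nn};2,1)$, exactly one of which is smooth.
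\end{theorem}

\noindent{\bf Proof.}
\emph{The case of $G_2$.} Let $\alpha,\beta$ be the short and long simple roots, and let $b$ have type nn. There are ten orbits, generated from the three closed ones as in \cite{RS}. Six closures are standard. The others are $KP_\alpha P_\beta b$ and $KP_\beta P_\alpha b$, which are the two varieties $Z$, and two divisors, each pulled back from a partial flag variety.

Let $y$ be a $T$-fixed maximal parabolic with compact Levi factor $\GL(2,\C)$. The ambient slice at $y$ is $\C^2\oplus\C^2$ or $S^3\C^2$. An invariant divisor is ample, so it meets the curve $Ky$. Its slice is then the determinant or discriminant hypersurface. These have dimension three and four axes, so they are not rationally smooth.

For the varieties $Z$, Lemma \ref{l:inc} gives smoothness at the points $y$ with noncompact Levi factor, and two axes at the others. The slice there is the closure of the $\GL(2,\C)$ orbit of an axis. It is a plane in one case and the cone of cubes $\C^2/\mu_3$ in the other.

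\smallskip
\emph{The four varieties for $F_4$.} Consider the first three. The compactness of $\alpha_1$ and $\alpha_2$ is the same at all vertices over $\mathcal O$. Exactly one $\sigma_i$ differs in compactness from the other two: it is $\sigma_1$ if $k=2$ and $\sigma_3$ if $k=1$. Two $T$-fixed members of $\mathcal O$ incident with $y$ differ by a permutation of the $\sigma_i$, which must fix that one and so lies in the Weyl group of $L_q$. By Lemma \ref{l:inc}, $Z$ is smooth, and $\Psi(b)$ consists of the noncompact roots of the two Levi factors. Changing the last two letters of the type of $b$ to any pair other than cc does not change $\mathcal O$.

For the fourth variety, the vertices over $\mathcal O$ have $\alpha_4$ compact and exactly one $\sigma_i$ noncompact. If $\alpha_3$ is noncompact, $q$ is again unique. Otherwise we may take type nncc, and the axes are $l_1,l_2,l_3$. They are the extreme weights of $S^2\C^3$ under the compact $\langle\alpha_3,\alpha_4\rangle$, so the slice is $\C^3/{\pm1}$. Here $\Psi^+(b)=\{\alpha_1,l_1,l_2,l_3\}$. All four varieties are primitive by Lemma \ref{l:slice}(c).

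Now let $X\ne\caB$ be primitive and rationally smooth.

\smallskip
\emph{Suppose $X$ has no cone.} Lemma \ref{l:key} gives subsystems $\Phi_l$ and $\Phi_s$ of long and short roots. In terms of the simple roots of the current vertex, short moves change neither these subsystems nor the compactness of long roots, and they can make any given root of $\Phi_s$ noncompact. So (R1) and (R2) yield:

\smallskip
$(*)$ Let $\gamma\in\Phi_s$ be the sum of a positive long root $\beta$ and a positive short root $\gamma'$. If $\beta$ is noncompact, then $\beta\in\Psi$. If $\beta$ is compact, then $\gamma'\in\Phi_s$.
\smallskip

First, $\Phi_s$ does not contain all short roots. The positive noncompact long roots form two orthogonal sets of four. If $\Phi_s$ contained all short roots, $(*)$ would put all but the highest of each set in $\Psi$. A proper $\Phi_l$ has at most four positive noncompact roots, so $X$ would be $\caB$.

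Second, $\Phi_l\subset\langle\alpha_1,\alpha_2\rangle$. Suppose not, and make the $l_i$ noncompact by long moves. By (R2), $l_2\in\Psi$ and $\langle\alpha_2,\alpha_3\rangle$ is full. Primitivity gives $l_3\in\Phi_l$ or $\alpha_4\in\Phi_s$, so the closure for $\langle\alpha_2,\alpha_3,\alpha_4\rangle$ is primitive. By Theorem \ref{t:sp} it is $Q$ or the whole flag variety. With the first step, this shows that $\Phi_s$ spans exactly that flat, and primitivity then gives $\alpha_1\in\Phi_l$.

One of $\alpha_1$ and $\alpha_1+\alpha_2$ is noncompact. Long moves, which preserve $\Psi$, lead to a vertex where it is the second simple root. The same argument there puts it in the span of $\Phi_s$, a contradiction.

So $\Phi_s$ is generated by $\alpha_4$ and a nonempty proper subset $\Lambda$ of $\{\sigma_1,\sigma_2,\sigma_3\}$. By $(*)$, if $\sigma_i\in\Lambda$, $\sigma_j\notin\Lambda$ and $j<i$, then $\sigma_i-\sigma_j\in\Psi$. Moving along such roots, we may assume $\Lambda$ is $\{\sigma_1\}$ or $\{\sigma_1,\sigma_2\}$.

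In the first case, primitivity gives $\Phi_l=\langle\alpha_1,\alpha_2\rangle$. Moving $\sigma_1$ to the last place shows that $\sigma_2-\sigma_1$ and $\sigma_3-\sigma_1$ are noncompact. So the type of $b$ begins with cn, and $\Psi$ is the set for $Z(b;2,3)$.

In the second case, $(*)$ applied to $0121=l_2+\alpha_4$ shows that $\alpha_2$ is compact. So the type of $b$ begins with nc, and primitivity gives $\alpha_1\in\Phi_l$. Then $\Psi$ is the set for $Z(b;1,2)$ or $Z(b;1,3)$. In both cases Lemma \ref{l:unique} identifies $X$.

\smallskip
\emph{Suppose $X$ has a cone}, with apex $\Delta$ at $b$. Choose the usual coordinates $e_i$ so that $\Delta=\langle e_1,e_3\rangle$ and the noncompact short roots are $\pm e_1$, $\pm e_2$ and $\pm\frac12(e_1+e_2\pm e_3\pm e_4)$. Let $\lambda_i$ be the height of $e_i$ at $b$. Four flats of rank three contain $\Delta$, and they cover all roots:
\[
\langle\Delta,e_2\rangle:\ \SO(4,3),\qquad
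\langle\Delta,e_4\rangle:\ \SO(2,5),\qquad
\langle\Delta,e_2\pm e_4\rangle:\ \Sp(6,\R).
\]
Call one \emph{inert} if its closure is not primitive. Then $\Delta$ is spanned by two of its simple roots, and it adds nothing to $\Psi\cap\Delta$.

By Theorem \ref{t:so} the first flat is inert, so $|\lambda_2|>|\lambda_1|$. The second is inert or gives $R_1$ or $R_2$. By Theorem \ref{t:sp}, each of the last two is inert, adds its long root $e_2\pm e_4$, or adds two short roots.

\emph{They cannot both add short roots.} Otherwise all of $\frac12(e_1+e_2\pm e_3\pm e_4)$ are in $\Psi$. The move along a suitable one keeps the apex, fixes $\lambda_1-\lambda_2$ and changes the sign of $\lambda_1+\lambda_2$. This contradicts $|\lambda_2|>|\lambda_1|$.

Next, $R_1$ does not occur. If it did, $\langle e_1,e_4\rangle$ would be a second apex. The facts just proved, applied to it, show that both flats $\langle\Delta,e_2\pm e_4\rangle$ are inert. Hence $|\lambda_2|>|\lambda_1|+|\lambda_3|+|\lambda_4|$. Then $\langle e_1,e_3,e_4\rangle$ is spanned by simple roots and contains $\Psi$, contradicting primitivity.

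Choose the vertex and the apex with $|\lambda_1|$ least. In $R_2$ and in $C_{a,b}$ of rank three, an apex not in the last two positions can be lowered, by a move or by choosing another pair of loops. So $\Delta$ is spanned by simple roots in all four flats, and $\Delta=\langle\alpha_2,\alpha_3\rangle$ with $\alpha_3$ compact. The possible additions to $\Psi^+$ from the four flats are now
\[
1000;\qquad 1122;\qquad 0122\ \text{ or }\ \{0001,0011\};\qquad 2342\ \text{ or }\ \{1111,1121\},
\]
where $0122$ requires $\alpha_4$ compact. Three of them are excluded.
\begin{itemize}
\item $2342=1100+1242$ would force one of the summands, by (R1).
\item $1111=1110+0001$ would force $0001$, so that both symplectic flats add short roots.
\item $1122=1000+0122$ would force $0122$, so $0011$ would be compact. Then (R2) in $\langle1100,0011\rangle$ would force $1100$.
\end{itemize}
By primitivity, $\alpha_1\in\Psi$ and $\langle\Delta,\alpha_4\rangle$ is not inert. This holds at every vertex where $\langle\alpha_2,\alpha_3\rangle$ is an apex.

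If $\alpha_4$ were noncompact, the moves along $\alpha_2$ and then $\alpha_4$ would give such a vertex with first simple root compact. So $b$ has type nncc and $\Psi^+=\{\alpha_1,l_1,l_2,l_3\}$. After the move along $l_3$, the set $\Psi^+$ is $\{0001,0011,0122,1122\}$ in the new simple roots. These are all the positive roots whose coefficients satisfy $n_4\ge n_3\ge2n_2\ge2n_1$, so the set is convex. Hence $X=Z(\mathrm{nncc};3,2)$. \qed

\medskip
These two groups have trivial center and connected $G^\theta$, so no question of isogeny arises. The proof of Theorem A is complete.

\section{pattern avoidance}

We prove Theorem B. A pattern is an irreducible component of $X^S$, so it is (rationally) smooth if $X$ is. For the converse we may assume that $G_\R$ is simple and that all patterns of rank at most four are (rationally) smooth. There is nothing to prove for the real forms of $G_2$ and $F_4$ or the outer forms of $E_6$, where $K$ has rank at most four. For complex groups the assertion is \cite[Theorem 2.2]{BP}, by which it suffices to test flats of types $B_2$, $G_2$, $A_3$, $B_3$, $C_3$ and $D_4$.

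\medskip
\emph{The groups of Theorem \ref{t:ade}.} Their patterns belong to the same class of groups, so those of rank at most four are standard. Let $N$ be the set of roots $\alpha$ of $H$ such that $\alpha$ and $\theta\alpha$ have opposite signs at $x$. Let $R$ consist of $N$ and the roots in $N+N$.

Then $X$ is standard if and only if $R$ is a subsystem generated by simple roots and $R\setminus N$ consists of compact imaginary roots. Indeed, an orbit is open exactly when every root is in $N$ or is compact imaginary. In a noncompact simple factor, $N^+$ is then the set of roots of the nilradical of a proper parabolic, so all other roots lie in $N+N$.

Membership in $R$ is witnessed by at most two roots, and any four roots lie in a pattern of rank at most four. Applying the criterion to these patterns, we find that $R\setminus N$ is compact imaginary, that a root which is a sum of two members of $R$ is in $R$, and that two positive roots with sum in $R$ are in $R$. So $X$ is standard.

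\medskip
\emph{$\Sp(2n,\R)$ and the groups of Section 4.} At $x$, the involution $\theta$ acts on the weights $f_1,\dots,f_n$ of $H$ by a signed permutation. We record the first half of the clan \cite{MO} as a word, with
\begin{itemize}
\item the sign of the weight line at $i$, if $\theta f_i=f_i$;
\item a bullet $\bu$ at $i$, if $\theta f_i=-f_i$;
\item equal numbers at $i\ne j$, if $\theta f_i=f_j$;
\item equal capitals at $i\ne j$, if $\theta f_i=-f_j$.
\end{itemize}
In type D we choose the sign of $f_n$ so that the last symbol is not a capital. The word determines the orbit, up to $\mathrm O(V_+)\times\mathrm O(V_-)$ in the orthogonal case.

A \emph{unit} is a sign or a matched pair. Keeping all bullets and $c$ units gives a pattern of rank $c$, up to projective line factors. A \emph{block} $\beta$ is the word $12\cdots t\,\delta\cdots\delta\,t\cdots21$ of an open orbit for some $\U(a,b)$, where $\delta$ is a sign.

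Take generic flags in the varieties of Theorems \ref{t:sp} and \ref{t:so}. The rationally smooth words are then $\beta_1\cdots\beta_s\tau$, where the tail $\tau$ is one of the following.
\begin{center}
\begin{tabular}{l|l|l}
&smooth&singular\\\hline
$\Sp(2n,\R)$&$\bu^m$,\quad $AA\bu^m$ $(Q)$,\quad $A\beta A$ $(E)$&$\bu\beta$, $\beta\ne\emptyset$ $(C)$\\
type B&$\bu^m\epsilon^k$,\quad $\bu\beta\epsilon^k$ $(M)$&$A\epsilon^jA\epsilon^k$ $(R)$\\
type D&$\bu^m\epsilon^k$,\quad $\bu\beta\epsilon^k$ $(M)$,\quad $\beta$ with one $\bu$ inserted $(N)$&$AA\bu^m\epsilon^k$ $(D)$
\end{tabular}
\end{center}
In type B, $\epsilon$ is the sign of the zero weight line of $H$, which patterns retain. In type D, $m$ is odd and $\epsilon$ is either sign.

We show that a word has this form if its subwords with at most four units do. In type D we always keep the unit containing the last symbol, so three units remain at our disposal.

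Two units suffice to see that there is at most one pair of capitals, and that the \emph{core}, formed by the capitals and bullets, is that of a tail. The signs and numbers form a concatenation of blocks exactly when no two pairs cross, and any two units lying side by side inside a pair are equal signs. Three units suffice for this. If the core is empty we are done.

Suppose that in type D the core is one bullet, enclosed by a pair of numbers. The subword made of this pair and the last unit shows that the last unit also encloses the bullet. So the word ends in a block with a bullet inserted.

In every other case, consider the signs and pairs of numbers with an entry to the right of the first core symbol. The table requires that each lie wholly to the right of that symbol, and be of a kind and in a place allowed by the core. It also requires that two of them lying side by side be equal signs, except that for $\bu\beta\epsilon^k$ the right one may instead be $\epsilon$. (In type D this exception applies when the last symbol is a sign, which is then $\epsilon$.) These conditions characterize the tails, and each involves only the capitals and two more units. So $X$ is rationally smooth.

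Finally, a singular tail has a singular subword with at most two units. This gives the assertion about smoothness.

\medskip
\emph{$\SL(n,\mathbb H)$ and $\SL(n,\R)$.} An orbit determines an involution $\pi$: its flags have adapted bases in which $v_i$ pairs only with $v_{\pi(i)}$ under the invariant form. Keeping all fixed points and $c$ of the $2$-cycles gives a pattern of rank $c$.

For $\Sp(2n,\C)$ and $\mathrm O(n,\C)$ orbits, we use \cite[Theorem 1]{M2} and \cite[Theorems 1 and 2]{M3}; the lists are reproduced in \cite[\S3]{FHT}. They say that (rational) smoothness fails exactly when $\pi$ contains one of certain configurations, each made of at most four $2$-cycles and some fixed points. One configuration carries a parity condition on the fixed points between two $2$-cycles. Deleting the other $2$-cycles preserves any such configuration. This proves the theorem, except for $\SO(2n,\C)$ orbits with $\pi$ fixed point free. These are the components of disconnected $\mathrm O(2n,\C)$ orbits, and we treat them directly.

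First, the closures for $214365$, $432165$ and $216543$ are not rationally smooth. For $214365$ we have $d(X)=6$, and exchanging $v_2$ and $v_6$ gives a vertex with $f_1+f_2\in\Psi$. By (R1), all six roots $f_i\pm f_j$ are in $\Psi^+$. By (R3) for the flat $\langle f_1,f_2\rangle$, which has type $\SO(3,3)$, so is $2f_2$. This contradicts Lemma \ref{l:slice}(b).

For $432165$, consider the smooth variety where $F_2$ is isotropic and $F_5^\perp$ lies in the maximal isotropic subspace $A\supset F_2$ of a fixed family. In it, $X$ is the hypersurface $F_1\perp F_3$. Near a point with $F_1=F_5^\perp$ and $F_3=A$, its equation is the pairing of the planes $A/F_5^\perp$ and $F_5/A$, a quadric of rank four. The case $216543$ is dual.

Now we claim that if $\pi$ has $2$-cycles $i<i'\le k$ and $k<j<j'$, then $\pi(k)<\pi(k+1)$. Suppose not. If $\pi(k)=k+1$, we find the pattern $214365$. If $\pi(k)$ and $\pi(k+1)$ lie on the same side of $k$, we find $432165$ or $216543$. Otherwise $\pi(k+1)<k<k+1<\pi(k)$, and avoiding those two patterns forces
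\[
i<\pi(k+1)<\pi(k)<j'.
\]
Let $S\subset T_x$ act by a common scalar on $v_{i'},v_k,v_{k+1},v_j$. The resulting pattern of rank three is the Schubert variety $4231$ for $\GL(4,\C)$, which is not rationally smooth. This proves the claim.

Let $a$ be greatest such that $F_a$ is isotropic on $X$, and $c$ least such that $F_c^\perp$ is. For $a<k<c$, the claim shows that $X$ is a union of fibers of the map forgetting $F_k$. So $X$ is the bundle of full flags in $F_c/F_a$ over a variety $Y$. Through the isotropic flags $(F_i)_{i\le a}$ and $(F_j^\perp)_{j\ge c}$, this $Y$ is a $K$ orbit closure in a product of two partial flag varieties of $K$.

The preimage $\widetilde Y$ of $Y$ in the square of the full flag variety of $K$ is an orbit closure for $K$ viewed as a complex group. For each $S$, the patterns of $X$ and of $\widetilde Y$ are bundles with smooth fibers over the same component of $Y^S$. So $\widetilde Y$ is (rationally) smooth by \cite{BP}, and hence so are $Y$ and $X$. \qed

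\section{examples}

\begin{example}
The three orbits for $\Sp(2n,\R)$ in \cite[Example 5.1]{MT} have words $\bu{+}$, ${+}\bu{+}$ and $11\bu{+}$. Each is induced from $C_{1,0}$, so is rationally smooth and singular. Only the second has a unitary factor with $a_i\ne b_i$. By Section 3, only the second remains rationally smooth for the adjoint group, which explains the behavior observed there.
\end{example}

\begin{example}
Isogeny can also destroy smoothness. For $\Sp(6,\R)$, the varieties $E_{2,1}$ and $E_{1,2}$ are smooth. They meet, and their union is a single $K_\ad$ orbit closure.
\end{example}

\begin{example}
For $\SO(m+2,m+2)$ with $m\ge1$, the word $AA\bu^m$ gives a divisor whose transverse singularities are quadric cones of rank $m+2$. It is rationally smooth exactly when $m$ is odd. Here $\dim T_x=1$, and the only proper pattern is a flag variety. So the bound in Theorem B cannot be replaced by a bound on the rank of the root subsystem.
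\end{example}

\begin{thebibliography}{FHT}
\bibitem[BE]{BE} D.~Barbasch and S.~Evens, $K$-orbits on Grassmannians and a PRV conjecture for real groups, J. Algebra 167 (1994).
\bibitem[BB]{BB} S.~Billey and T.~Braden, Lower bounds for Kazhdan--Lusztig polynomials from patterns, Transform. Groups 8 (2003).
\bibitem[BP]{BP} S.~Billey and A.~Postnikov, Smoothness of Schubert varieties via patterns in root subsystems, Adv. Appl. Math. 34 (2005).
\bibitem[Br]{Br} M.~Brion, Rational smoothness and fixed points of torus actions, Transform. Groups 4 (1999).
\bibitem[CK]{CK} J.~Carrell and J.~Kuttler, Smooth points of $T$-stable varieties in $G/B$ and the Peterson map, Invent. Math. 151 (2003).
\bibitem[FHT]{FHT} J.~Fang, Z.~Hamaker and J.~Troyka, On pattern avoidance in matchings and involutions, Electron. J. Combin. 29 (2022), P1.39.
\bibitem[H]{H} A.~Hultman, Criteria for rational smoothness of some symmetric orbit closures, arXiv:0907.0936.
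\bibitem[LS]{LS} V.~Lakshmibai and B.~Sandhya, Criterion for smoothness of Schubert varieties in $SL(n)/B$, Proc. Indian Acad. Sci. 100 (1990).
\bibitem[LV]{LV} G.~Lusztig and D.~Vogan, Singularities of closures of $K$-orbits on flag manifolds, Invent. Math. 71 (1983).
\bibitem[MO]{MO} T.~Matsuki and T.~Oshima, Embeddings of discrete series into principal series, in \emph{The Orbit Method in Representation Theory}, Birkh\"auser, 1990.
\bibitem[M1]{M1} W.~McGovern, Closures of $K$-orbits in the flag variety for $U(p,q)$, arXiv:0905.0127.
\bibitem[M2]{M2} W.~McGovern, Closures of $K$-orbits in the flag variety for $SU^*(2n)$, arXiv:0907.1049.
\bibitem[M3]{M3} W.~McGovern, Closures of $O_n$-orbits in the flag variety for $GL_n$, II, arXiv:2010.07114.
\bibitem[M4]{M4} W.~McGovern, Pattern avoidance and $K$-orbit closures, arXiv:2204.10259.
\bibitem[MT]{MT} W.~McGovern and P.~Trapa, Pattern avoidance and smoothness of closures for orbits of a symmetric subgroup in the flag variety, arXiv:0904.4493.
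\bibitem[RS]{RS} R.~Richardson and T.~Springer, The Bruhat order on symmetric varieties, Geom. Dedicata 35 (1990).
\bibitem[S]{S} T.~Springer, A combinatorial result on $K$-orbits in a flag manifold, in \emph{Sophus Lie Memorial Conference (Oslo, 1992)}, Scandinavian University Press.
\end{thebibliography}
\end{document}
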